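\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\HH}{{\bf H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\End}{\operatorname{End}_{\rm Hdg}}
\newcommand{\et}{\text{\'et}}

\begin{document}

\title{Correspondences for $K3$ surfaces with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hodge conjecture predicts that real multiplication on the cohomology of a
$K3$ surface $X$ comes from algebraic cycles on $X\times X$. We prove this
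under a numerical condition on a lattice, given by a product of local
densities. The condition holds for families with real multiplication by sixteen
fields. Among these are cubic, quartic and quintic fields with full symmetric
Galois group, and in the quintic case the Picard number is two. The cycles are
obtained from rational curves on a quotient of the fibre square of the family.
\end{abstract}

\maketitle

\section{The surfaces}

\subsection{}\label{intro}
Van Geemen and Top \cite{vGT} explained an isomorphism of Galois
representations, found by Ahlgren, Ono and Penniston \cite{AOP}, by
constructing a correspondence between two $K3$ surfaces. Behind their example
lies the question whether every relation between the cohomology groups of $K3$
surfaces has such an explanation. This is open even for the relations of a
surface with itself.

Let $X$ be a complex projective $K3$ surface and let
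$T(X)\subset H^2(X,\QQ)$ be the orthogonal complement of its N\'eron-Severi
group. By Zarhin \cite{Z}, the algebra $F=\End T(X)$ is a CM field or a totally
real field. The Hodge conjecture for $X\times X$ is equivalent to the statement
that all elements of $F$ are induced by correspondences. This is known if $F$
is a CM field \cite{Bu,Hu2}, and trivial if $F=\QQ$. In the remaining case $X$
is said to have real multiplication. The intersection form on $T(X)$ is then
the trace of a unique symmetric $F$-bilinear form. We write $C^+(X)$ for the
even Clifford algebra of this form over $F$.

Let $F\subset\RR$ be one of the totally real fields in the table below, with
any real embedding. Here $d$ is the degree and $D_F$ the discriminant. Let $A$
be the quaternion algebra over $F$ which is ramified exactly at the $d-1$ other
real places and, if $d$ is even, at one prime $\gp$ of the indicated norm. The
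last two columns are explained in section \ref{quat}.

$$
\begin{array}{c|r|c|c|c|c}
d&D_F&\text{Galois group}&N\gp&\text{diagonal}&\mu\\ \hline
2&5&C_2&4,\,5,\,9,\,11&(0,1)&\frac1{10},\,\frac2{15},\,\frac4{15},\,\frac13\\
2&8&C_2&2&(1,-1)&1/12\\
2&13&C_2&3&(-1,2)&1/3\\
2&17&C_2&2&(0,1)^*&1/3\\ \hline
3&49&C_3&&(1,0,0)&1/42\\
3&81&C_3&&(1,-1,0)&1/18\\
3&148&S_3&&(2,0,0)&1/6\\
3&169&C_3&&(-1,2,0)&1/6\\ \hline
4&725&D_4&11&(0,1,0,0)&1/3\\
4&1125&C_4&5&(1,-1,0,1)&4/15\\
4&1957&S_4&3&(1,0,-1,0)&1/3\\
4&2048&C_4&2&(1,0,0,-1)&5/24\\
4&2777&S_4&2&(-1,1,1,0)&1/3\\ \hline
5&14641&C_5&&(1,0,0,0,0)&5/66\\
5&24217&S_5&&(1,-1,0,0,0)&1/6\\
5&38569&S_5&&(0,1,-1,0,0)&1/3
\end{array}
$$

\subsection{Theorem}\label{main}
{\sl Let $F$ and $A$ be as above. Let $X$ be a projective $K3$ surface with
$\End T(X)=F$, and suppose that
$$
\dim_FT(X)=4,\;\; C^+(X)\cong A\times A
\qquad\text{or}\qquad
\dim_FT(X)=3,\;\; C^+(X)\cong A .
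$$
Then the Hodge conjecture holds for $X\times X$.}

\vspace{\baselineskip}\noindent
The surfaces of the first kind have two moduli and Picard number $22-4d$. They
are the analogues over $F$ of the Shioda-Inose partners \cite{Mo} of products
of two elliptic curves, which one recovers for $F=\QQ$, $A=M_2(\QQ)$. Those of
the second kind have one modulus and are the analogues of the surfaces in
\cite{AOP,vGT}.

\subsection{}\label{setup}
Theorem \ref{main} is an instance of a criterion which applies in higher rank
as well. Let $F\subset\RR$ be totally real of degree $d\geq2$, with ring of
integers $\cO$. We assume:

\medskip\noindent
(S)\quad $\cO$ is isomorphic to a subring of $M_d(\ZZ)$ consisting of symmetric
matrices.

\medskip\noindent
Then $\ZZ^d$ is an $\cO$-module of rank one. We identify it with a fractional
ideal $\ga$. Its standard form becomes $\Tr(\alpha aa')$ for some totally
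positive $\alpha\in F$, where $\Tr=\Tr_{F/\QQ}$.

Let $(V,Q)$ be a quadratic space over $F$ of dimension $m=n+2\geq4$, which has
signature $(n,2)$ at the given real place and is positive definite at the
others. Put $b(x,y)=Q(x+y)-Q(x)-Q(y)$. Let $L\subset V$ be an $\cO$-lattice
with $Q(L)\subset\cO$, and let $L^\#$ be its dual for $b$. Then
$$
T_L:=\ga L,\qquad (x,y):=-\Tr(\alpha\, b(x,y))
$$
is an even lattice of signature $(2,md-2)$. Since $\ga$ is self-dual, the
discriminant group of $T_L$ is isomorphic to $L^\#/L$. We say that a projective
$K3$ surface $X$ is {\it of type $V$} if $\End T(X)=F$ and there is an
$F$-linear isometric embedding of $T(X)$ in $T_L\otimes\QQ=V$.

For a prime $\gp$ of $F$ let
$$
\delta_\gp(L)=\lim_{k\to\infty}N\gp^{-k(m-1)}\,
\#\{x\in L/\gp^kL:\;Q(x)\equiv1 \bmod \gp^k\},
$$
and put
$$
c(L)=\left(\frac{(2\pi)^{m/2}}{\Gamma(m/2)}\right)^{d}
D_F^{-(m-1)/2}\;[L^\#:L]^{-1/2}\;\prod_\gp\delta_\gp(L).
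$$

\subsection{Theorem}\label{crit}
{\sl Suppose that $T_L$ embeds in the $K3$ lattice
$\Lambda=U^3\oplus E_8(-1)^2$ and that
$$
c(L)>2m .
$$
Then the Hodge conjecture holds for the square of every $K3$ surface of
type~$V$.}

\vspace{\baselineskip}\noindent
In section \ref{sqrt2} we apply this to a family with six moduli and Picard
number six. The cycles are provided by the following case of the variational
Hodge conjecture, in which the class need not be known to be algebraic on any
fibre.

\subsection{Proposition}\label{prp}
{\sl Let $\pi:W\to B$ be a smooth projective morphism of smooth connected
quasi-projective varieties, whose fibres $W_b$ are connected fourfolds with
trivial canonical bundle. Assume that the Kodaira-Spencer map is injective at
the general point of $B$. Let a finite group $G$ act compatibly on $W$ and $B$,
and assume that $W/G$ is uniruled. If $\gamma$ is a $G$-invariant section of
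$R^4\pi_*\QQ$ of type $(2,2)$, then $\gamma_b\in H^4(W_b,\QQ)$ is algebraic for
every $b\in B$.}

\subsection{General results.}\label{general}
We use three facts on $K3$ surfaces, besides the Torelli theorem and the
surjectivity of the period map \cite{Hu1}.

First, a Hodge isometry $T(X)\to T(X')$ extends to $H^2(\,\cdot\,,\QQ)$ by
Witt's theorem. It is therefore induced by a correspondence, by the theorem of
Buskin \cite{Bu} (see also \cite{Hu2}). This says nothing about real
multiplication, since the only isometries in a totally real $F$ are $\pm1$.

Second, if $T_L$ embeds in $\Lambda$, then the periods which are eigenvectors
for $F$ in $V\otimes_\QQ\CC$ form a domain of dimension $m-2$. Its very general
point gives a surface with $T(X)=V$ and $\End T(X)=F$, see \cite[\S3]{vG}. So
the surfaces in our theorems exist, with the stated numbers of moduli.

Third, the Mumford-Tate conjecture holds for $K3$ surfaces over number fields
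\cite{Ta,An}. Suppose that a surface $X$ as in \ref{main} or \ref{crit} is
defined over a number field $k$. Then the Galois invariant classes in
$H^4_{\et}((X\times X)_{\overline k},\QQ_\ell)(2)$ are linear combinations of
Hodge classes, hence of cycle classes. Averaging over the Galois group shows
that they are spanned by cycles defined over $k$. Thus our theorems also give
the Tate conjecture for $X\times X$.

\subsection{Summary.}
In section \ref{uni} we prove Proposition \ref{prp}. The main point is that the
maximal rationally connected fibration of $W/G$ must lower the dimension of
$W_b$. In section \ref{fam} we take for $W$ the fibre square of a family of
$K3$ surfaces over a compact Shimura variety. Condition (S) implies that the
reflection in a vector $u\in L$ with $Q(u)=1$ fixes a divisor in $W$, which
contributes negatively to the canonical class of $W/G$. In section \ref{vol} we
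show that $W/G$ is uniruled when these mirrors have large enough volume, and
Siegel's formula turns this into Theorem \ref{crit}. For Theorem \ref{main} we
compute the volume directly, in section \ref{quat}.

We do not settle the Hodge conjecture for all squares of $K3$ surfaces: the
inequality in \ref{crit} requires $F$ and $L$ to have small discriminants. Nor
do we obtain equations for the correspondences.

\subsection{Previous work.}
Schlickewei \cite{Sch} proved the Hodge conjecture for the squares of double
planes branched along six lines, and Floccari \cite{Fl} treated further
families of Picard number $16$. In these cases $F$ is at most quadratic.
Varesco \cite{Va} used symplectic automorphisms to treat families with real
multiplication by $\QQ(\sqrt2)$ and $\QQ(\sqrt3)$. Van Geemen and Sch\"utt
\cite{vGS} constructed families in which real multiplication by a quadratic or
real cyclotomic field comes from isogenies or dihedral covers. All these fields
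are abelian over $\QQ$, and some of our families for abelian fields may overlap
with theirs. We know of no earlier case with real multiplication by a
non-abelian field. A proof of the Hodge conjecture for all products of $K3$
surfaces was announced in \cite{OAI}, but it was withdrawn because of a sign
error (see \cite{LS}). We do not use it.

The passage from zero-cycles to Hodge classes of degree four is due to Bloch
and Srinivas \cite{BS}. Voisin \cite{V2} used rationally connected fibre
squares to study the action of given correspondences on zero-cycles. The use of
mirrors and of the Miyaoka-Mori criterion to prove uniruledness is taken from
Gritsenko and Hulek \cite{GH}, and Ma \cite{Ma} applied it to fibre powers of
universal $K3$ surfaces. These authors work over $\QQ$, with reflective modular
forms.

\section{Uniruled total spaces}\label{uni}

\subsection{The rational quotient.}\label{mrc}
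We keep the notation of \ref{prp}. Let $\overline W$ be a smooth projective
$G$-equivariant compactification of $W$, and let $M$ be a resolution of
$\overline W/G$. Let $M\dashrightarrow Z$ be the maximal rationally connected
fibration \cite[IV.5]{Ko}, with $Z$ smooth and projective. It restricts to a
proper morphism $M^\circ\to Z^\circ$ of dense open subsets, with rationally
connected fibres. As $M$ is uniruled, $\dim Z<\dim W$. The variety $Z$ is not
uniruled \cite{GHS}, hence $K_Z$ is pseudo-effective \cite{BDPP}. Write
$q:\overline W\dashrightarrow Z$ for the composite map.

\subsection{Lemma.}\label{contract}
{\sl For general $b\in B$, the image of $W_b$ under $q$ has dimension at most
three.}

\ts
Let $\cF\subset T_{\overline W}$ be the saturated subsheaf which is generically
the kernel of $dq$. Its rank $r$ is positive. The complement of the open set
where $q$ is defined and $\cF$ is a subbundle has codimension at least two. On
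this open set there is a nonzero map
$$
q^*K_Z\longrightarrow\det(T_{\overline W}/\cF)^\vee
=K_{\overline W}\otimes\det\cF .
$$
So $K_{\overline W}+c_1(\cF)$ is pseudo-effective.

Let $H$ be ample on $\overline W$. The curve class $H^3\cdot W_b$ is
independent of $b$. It is non-negative on effective divisors, because a divisor
does not contain the general fibre. Since $K_{\overline W}$ is trivial on
$W_b$, we find
\begin{equation}\label{deg}
c_1(\cF)\cdot H^3\cdot W_b\geq0 .
\end{equation}

Take $b$ general. Then $\cF$ is a subbundle along an open subset
$W_b'\subset W_b$ whose complement has codimension at least two. Suppose that
$q$ is generically finite on $W_b$. Then $\cF$ is generically transversal to
$T_{W_b}$, so the map
$$
d\pi:\;\cF|_{W_b'}\longrightarrow T_bB\otimes\cO_{W_b'}
$$
is generically injective. The coordinates of its $r$-th exterior power extend
to sections of $(\det\cF)^\vee$ on $W_b$, not all zero. By (\ref{deg}), a
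nonzero section of this line bundle has no zeros. So the bundle is trivial and
the coordinates are constants. Hence $d\pi$ maps $\cF|_{W_b'}$ isomorphically
onto $P\otimes\cO_{W_b'}$ for a fixed subspace $P\subset T_bB$ of dimension
$r$.

A nonzero $v\in P$ therefore lifts to a section of $T_W$ along $W_b'$, and this
section extends to $W_b$. So the Kodaira-Spencer class of $v$ is zero, contrary
to our assumption.
\qed

\subsection{Proof of Proposition \ref{prp}.}
Take $b$ general. Choose a birational morphism $\nu:S\to W_b$, with $S$ smooth
and projective, such that the rational map $W_b\dashrightarrow M$ becomes a
morphism $j:S\to M$. Let $Y\subset S$ be a smooth ample divisor.

The open set $j^{-1}(M^\circ)$ is not empty. The fibres of
$j^{-1}(M^\circ)\to Z^\circ$ are projective, and by Lemma \ref{contract} the
nonempty ones have positive dimension, so they meet $Y$. Thus for every
$x\in j^{-1}(M^\circ)$ there is a $y\in Y$ such that $j(x)$ and $j(y)$ are
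rationally equivalent in $M$. We push this relation forward to $\overline W/G$
and use $CH_0(\overline W/G)_\QQ=CH_0(\overline W)_\QQ^G$ to get
$$
\sum_{g\in G}g\nu(x)=\sum_{g\in G}g\nu(y)\qquad\text{in }CH_0(\overline W)_\QQ .
$$

Let $\Theta\subset S\times\overline W$ be the sum of the graphs of the maps
$g\nu$. As $CH_0(S)$ is generated by the points of any dense open subset,
$\Theta_*CH_0(S)_\QQ$ is supported on $Y'=\bigcup_g g\nu(Y)$, which has
dimension at most three. By the Bloch-Srinivas decomposition (\cite{BS},
\cite[Cor.~10.20]{V1}) we can write
$$
\Theta=\Theta'+\Theta''\qquad\text{in }CH_4(S\times\overline W)_\QQ,
$$
with $\Theta'$ supported on $S\times Y'$ and $\Theta''$ supported on
$E\times\overline W$ for a divisor $E\subset S$.

By the global invariant cycle theorem \cite[4.1.1]{De} and the semisimplicity
of polarizable Hodge structures, $\gamma$ comes from a Hodge class
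$\overline\gamma\in H^4(\overline W,\QQ)$. Since $\gamma$ is $G$-invariant,
$$
|G|\,\nu^*\gamma_b=\Theta^*\overline\gamma
=\Theta'^*\overline\gamma+\Theta''^*\overline\gamma .
$$
The first term on the right is the image, under a correspondence, of a Hodge
class of degree four on a resolution of $Y'$. The second is the push forward of
a Hodge class of degree two on a resolution of $E$. The Hodge conjecture holds
in dimension at most three, so both terms are algebraic. Applying $\nu_*$ shows
that $\gamma_b$ is algebraic.

Finally, the set of $b\in B$ for which $\gamma_b$ is algebraic is a countable
union of closed subvarieties, by the properness of relative Hilbert schemes. It
contains the general point, so it is all of $B$.
\qed

\section{The family and its mirrors}\label{fam}

\subsection{The period domain.}\label{domain}
We use the notation of \ref{setup} and fix an embedding $T_L\subset\Lambda$.
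Its orthogonal complement $N$ has signature $(1,21-md)$. Choose a primitive
$h\in N$ with $h^2>0$ which is not orthogonal to any root (vector of square
$-2$) of $N$.

Let $V_1\subset V\otimes_\QQ\CC$ be the eigenspace for the given embedding of
$F$. The set
$$
\{\sigma\in\PP(V_1):\;(\sigma,\sigma)=0,\;(\sigma,\overline\sigma)>0\}
$$
has two components $D$ and $\overline D$, of dimension $n$. Let $\Omega$ be the
component of the period domain of $h^\perp\subset\Lambda$ which contains $D$,
and let $\lambda$ be the tautological line bundle on it. Let
$\Omega^\circ\subset\Omega$ be the complement of the hyperplanes $\delta^\perp$
for the roots $\delta\in h^\perp$. A rational vector orthogonal to $D$ is
orthogonal to $V_1$ and its Galois conjugates, so it lies in $N\otimes\QQ$. By
our choice of $h$, the open set $D^\circ=D\cap\Omega^\circ$ is therefore dense
in $D$.

The next lemma is well known. We include a proof because (ii) is essential for
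us.

\subsection{Lemma.}\label{ade}
{\sl There is a flat proper family $f:\cX\to\Omega$ of $K3$ surfaces with at
most rational double points, on which the stabilizer of $h$ and $\Omega$ in
$O(\Lambda)$ acts, with the following properties.

{\rm(i)} Over $\Omega^\circ$ it is the smooth family of marked $K3$ surfaces
$X_\sigma$ with period $\sigma$ and ample class $h$, and the action is by
change of marking.

{\rm(ii)} The reflection in a root $\delta\in h^\perp$ fixes every point of
$f^{-1}(\delta^\perp)$.

{\rm(iii)} There is an equivariant isomorphism
$\omega_{\cX/\Omega}\cong f^*\lambda$, and there is an equivariant $f$-ample
line bundle.}

\ts
For $\sigma\in\Omega$ choose a marked $K3$ surface with period $\sigma$ on
which $h$ is the class of a nef line bundle $\cH$. The universal deformation of
this pair is a family over a neighbourhood of $\sigma$. The bundle $\cH^3$
contracts the $(-2)$-curves orthogonal to $h$ in its fibres, and gives a flat
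family of polarized surfaces with rational double points.

By the Torelli theorem, two such local families are uniquely isomorphic over
$\Omega^\circ$ as marked families. The space of polarized isomorphisms between
them is finite over the base \cite{MaMu}, and the base is smooth. So the
isomorphism extends over the complement of $\Omega^\circ$. This glues the local
families, and the same argument extends the group action. We get (i).

The contractions are crepant, and the marking identifies the line of $2$-forms
with $\lambda$. This gives the first part of (iii). If $k$ is the rank of
$f_*\cH^3$, then scalar automorphisms of $\cH$ act trivially on
$\cH^{3k}\otimes f^*\det(f_*\cH^3)^{-1}$. So these local bundles glue to an
equivariant $f$-ample bundle.

By continuity it suffices to check (ii) over a very general point $\sigma$ of
$\delta^\perp\cap\Omega$. The fibre $X_\sigma$ then has a single node, and the
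specialization map identifies $H^2(X_\sigma,\QQ)$ equivariantly with
$\delta^\perp\subset\Lambda\otimes\QQ$. So the reflection induces an
automorphism of $X_\sigma$ which is trivial on this space. Its lift to the
minimal resolution also preserves the exceptional curve. Hence the lift is
trivial on $H^2$, and therefore it is the identity.
\qed

\subsection{The Shimura variety.}\label{shim}
Let $\Gamma_0$ be the group of $\cO$-linear isometries of $L$ which preserve
$D$ and act trivially on the discriminant group of $T_L$. It has finite index
in $O(L)$. Extended by the identity on $N$, its elements are isometries of
$\Lambda$ which preserve $h$ and $\Omega$. Choose a neat normal subgroup
$\Gamma\subset\Gamma_0$ of finite index and put
$$
G=\Gamma_0/\Gamma,\qquad B=\Gamma\backslash D,\qquad
W=\Gamma\backslash(\cX\times_\Omega\cX)|_D .
$$

The space $V$ is anisotropic because $d\geq2$. Hence $B$ is a smooth projective
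variety. The class $\lambda$ is ample on it and $K_B=n\lambda$. The map
$\pi:W\to B$ is flat with normal Gorenstein fibres. By Lemma \ref{ade}(iii),
$W$ is a normal Gorenstein projective variety of dimension $n+4$, and
\begin{equation}\label{KW}
K_W=\pi^*(K_B+2\lambda)=m\,\pi^*\lambda .
\end{equation}
The group $G$ acts compatibly on $W$ and $B$.

For $u\in L$ with $Q(u)=1$ we call the hypersurface $D\cap u^\perp$ a {\it
mirror}. Let $\Delta\subset B$ be the reduced divisor which is the image of all
the mirrors.

\subsection{Lemma.}\label{mirror}
{\sl Every component of $\pi^{-1}(\Delta)$ is fixed pointwise by an element of
$G$ which acts non-trivially on $W$.}

\ts
Let $Q(u)=1$ and consider the reflection
$$
s_u\in O(L),\qquad s_u(x)=x-b(x,u)u .
$$
It acts on $D$ as a non-trivial involution fixing $D\cap u^\perp$. On $V$ it is
$-1$ on $Fu$ and $+1$ on the orthogonal complement.

Let $e_1,\ldots,e_d$ be the standard basis of $\ga=\ZZ^d$. The vectors
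$\delta_i=e_iu\in T_L$ span $Fu$ over $\QQ$, and
$$
(\delta_i,\delta_j)=-2\Tr(\alpha e_ie_j).
$$
So they are mutually orthogonal roots, and $s_u$ is the product of the
reflections in $\delta_1,\ldots,\delta_d$. In particular $s_u\in\Gamma_0$. A
point of $D\cap u^\perp$ is an eigenvector for $F$, so it is orthogonal to all
$\delta_i$. By Lemma \ref{ade}(ii), $s_u$ fixes the fibre of $\cX$ over such a
point pointwise, and hence also the fibre of $\cX\times_\Omega\cX$.
\qed

\section{The volume of the mirrors}\label{vol}

\subsection{}
We measure the mirrors by the ratio
$$
r(L)=\frac{\Delta\cdot\lambda^{n-1}}{\lambda^n}.
$$
It does not change under finite \'etale covers of $B$, so it depends only on
$L$.

\subsection{Lemma.}\label{uniruled}
{\sl If $r(L)>m$, then $W/G$ is uniruled.}

\ts
Let $p:W\to W/G$ be the quotient map. Outside a subset of codimension two we
have $K_W=p^*K_{W/G}+R$, where $R$ is the ramification divisor. The divisor
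$\pi^*\Delta$ is reduced, so $R\geq\pi^*\Delta$ by Lemma \ref{mirror}.

Let $H$ be a $G$-invariant ample class on $W$. For rational $t>0$ the class
$H_t=\pi^*\lambda+tH$ is the pull back of an ample $\QQ$-divisor class on
$W/G$. From (\ref{KW}) we get
$$
\begin{array}{rcl}
(K_W-R)\cdot H_t^{n+3}&\leq&\pi^*(m\lambda-\Delta)\cdot H_t^{n+3}\\[1ex]
&=&\displaystyle\binom{n+3}{4}\,(H^4\cdot W_b)\,(m-r(L))\,\lambda^n\;t^4
+O(t^5).
\end{array}
$$
The terms of lower order in $t$ vanish because $\dim B=n$. For small $t$ the
right hand side is negative. So $W/G$ is covered by complete intersection
curves which avoid its singular locus and on which $K_{W/G}$ has negative
degree. The criterion of Miyaoka and Mori \cite{MiMo}, applied to a resolution,
shows that $W/G$ is uniruled.
\qed

\subsection{Lemma.}\label{alg}
{\sl If $T_L$ embeds in $\Lambda$ and $r(L)>m$, then the Hodge conjecture holds
for the square of every $K3$ surface of type $V$.}

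\ts
Let $a\in F$. Let $\gamma_a$ be the endomorphism of $\Lambda\otimes\QQ$ which
is multiplication by $a$ on $V$ and zero on $N$. It commutes with $\Gamma_0$.
It is self-adjoint and has every $\sigma\in D$ as an eigenvector, so it
preserves the Hodge structure defined by $\sigma$. By the K\"unneth formula and
Poincar\'e duality, $\gamma_a$ gives a $G$-invariant section of $R^4\pi_*\QQ$
of type $(2,2)$ over the Zariski open subset
$\Gamma\backslash D^\circ\subset B$.

Over this subset $\pi$ is smooth with fibres $X_\sigma\times X_\sigma$. Its
Kodaira-Spencer map is injective, since the period map is an immersion. By
Lemma \ref{uniruled} and Proposition \ref{prp}, $\gamma_a$ is algebraic on
$X_\sigma\times X_\sigma$ for every $\sigma\in D^\circ$.

Now let $X$ be of type $V$ and embed $T(X)$ in $V$. The period $\sigma$ of $X$
is an eigenvector for $F$ with $(\sigma,\overline\sigma)>0$. The form is
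negative definite on the real eigenspaces for the other embeddings of $F$, so
$\sigma\in D\cup\overline D$. The group $O(V)$ of $F$-linear isometries is
dense in $O(V\otimes_F\RR)$, since both are generated by reflections, and the
latter group is transitive on $D\cup\overline D$. After changing the embedding
by an element of $O(V)$ we may thus assume that $\sigma\in D^\circ$.

Both $T(X)$ and $T(X_\sigma)$ are the smallest rational subspace of
$\Lambda\otimes\QQ$ whose complexification contains $\sigma$. So we obtain a
Hodge isometry $T(X)\to T(X_\sigma)$ which takes multiplication by $a$ to the
restriction of $\gamma_a$. This isometry and its inverse are algebraic by
\ref{general}. Hence every $a\in F=\End T(X)$ is induced by a correspondence.
\qed

\subsection{Siegel's formula.}\label{siegel}
The ratio $r$ is defined for every lattice in the genus of $L$. We use the
Siegel-Weil formula in the following form: {\sl the mean of the numbers
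$2r(L')$ over the genus of $L$, weighted by the volumes of the corresponding
arithmetic quotients, equals $c(L)$.}

Indeed, the generating series of the degrees of the special divisors on a
compact orthogonal Shimura variety is a Hilbert Eisenstein series of weight
$m/2$, see \cite[\S10]{Ku}. With constant term one, its coefficient of index
$1$ is, up to sign, the product of local densities $c(L)$. The special divisor
of index $1$ is $2\Delta$, as $u$ and $-u$ have the same mirror.

\subsection{Conclusion.}
Suppose that $c(L)>2m$. By \ref{siegel} there is a lattice $L'\subset V$ in the
genus of $L$ with $r(L')>m$. The lattices $T_{L'}$ and $T_L$ have the same
signature and discriminant form. So $T_{L'}\oplus N$, like $T_L\oplus N$, has
an even unimodular overlattice of signature $(3,19)$, that is, $T_{L'}$ embeds
in $\Lambda$. The notion of type $V$ does not depend on the lattice. Lemma
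\ref{alg} for $L'$ therefore proves Theorem \ref{crit}.
\qed

\section{Products of Shimura curves}\label{quat}

\subsection{The lattice.}\label{lat}
Let $F$ and $A$ be as in \ref{intro}. Consider the symmetric tridiagonal matrix
whose diagonal is given in the table and whose entries next to the diagonal are
$1$. In the case marked $*$, take these entries to be $2$. Its characteristic
polynomial defines $F$ and has discriminant $D_F$. So the matrix generates
$\cO$, and (S) holds. For the non-abelian fields the polynomials are
$$
\begin{array}{rlcrl}
148:&x^3-2x^2-2x+2,&&725:&x^4-x^3-3x^2+x+1,\\
1957:&x^4-4x^2+x+1,&&2777:&x^4-x^3-4x^2+x+2,\\
24217:&x^5-5x^3+x^2+5x-1,&&38569:&x^5-5x^3+4x+1.
\end{array}
$$

We take $V=A$, with $Q=\nrd$ the reduced norm, and we let $L$ be a maximal
order. The signatures are as required in \ref{setup}. The group $L^\#/L$ is
trivial for odd $d$ and is $(\cO/\gp)^2$ for even $d$. It needs at most $4$
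generators if $d=2$ and at most $2$ if $d=4$.

An even lattice of signature $(2,s)$ whose discriminant group needs fewer than
$20-s$ generators embeds in $\Lambda$, by \cite[Cor.~1.12.3]{Ni}. Here
$20-s=22-4d$, so $T_L$ embeds in all cases. For $d=5$ we have
$T_L\cong U^2\oplus E_8(-1)^2$ and $N\cong U$.

\subsection{The area.}
Let $L^1\subset L$ be the group of elements of reduced norm one. It acts on the
upper half plane $\HH$ through $A\otimes_F\RR\cong M_2(\RR)$. Let $-\mu$ be the
orbifold Euler characteristic of the Shimura curve
$(L^1/\pm1)\backslash\HH$. The formula of Eichler and Shimizu
\cite[Ch.~39]{Vt2} reads
$$
\mu=2^{2-d}\,|\zeta_F(-1)|\prod_{\gp\text{ ramified in }A}(N\gp-1).
$$
In the order of the table, the values of $|\zeta_F(-1)|$ are
$$
\textstyle
\frac1{30},\frac1{12},\frac16,\frac13;\qquad
\frac1{21},\frac19,\frac13,\frac13;\qquad
\frac2{15},\frac4{15},\frac23,\frac56,\frac43;\qquad
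\frac{20}{33},\frac43,\frac83 .
$$
This gives the last column (compare the tables in \cite{Vt1}). In every case
$\mu<1/2$.

\subsection{Lemma.}\label{ratio}
{\sl We have $r(L)=2/\mu$.}

\ts
The isotropic lines in $V_1=M_2(\CC)$ are spanned by the matrices of rank one.
Such a line is determined by its image and its kernel, and we can take
$$
D=\left\{\sigma(z,w)=\begin{pmatrix}z&-zw\\1&-w\end{pmatrix}:\;
(z,w)\in\HH\times\HH\right\}.
$$
A pair $(g,g')\in L^1\times L^1$ acts on $L$ by $x\mapsto gxg'^{-1}$, and hence
on $D$ by $(z,w)\mapsto(gz,g'w)$. The mirror of $1\in L$ is given by the
vanishing of the trace, that is, by $z=w$. So the mirror of $u\in L^1$ is the
graph $z=uw$.

Choose a neat normal subgroup $\Gamma_1\subset L^1$ whose image in $L^1/\pm1$
has finite index $k$. The curve $C=\Gamma_1\backslash\HH$ has genus $g$ with
$2g-2=k\mu$. We may compute $r(L)$ on $C\times C$. There $\Delta$ is the union
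of the graphs of $k$ distinct automorphisms of $C$, and
$\lambda=\frac12K_{C\times C}$. Thus
$$
\lambda^2=2(g-1)^2,\qquad\Delta\cdot\lambda=k(2g-2),
$$
and $r(L)=k/(g-1)=2/\mu$.
\qed

\subsection{Remark.}
This agrees with \ref{siegel}. One has $\delta_\gp(L)=1-N\gp^{-2}$ if $A$ is
split at $\gp$, and $\delta_\gp(L)=1+N\gp^{-1}$ otherwise. The functional
equation of $\zeta_F$ then gives $c(L)=4/\mu$.

\subsection{Proof of Theorem \ref{main}.}
Since $\mu<1/2$, Lemma \ref{ratio} gives $r(L)>4=m$. By Lemma \ref{alg} it
remains to show that $X$ is of type $V$.

Write the intersection form on $T(X)$ as $-\Tr(\alpha\,b_X)$, where $b_X$ is
the bilinear form of a quadratic form $Q_X$ over $F$. Scaling a form does not
change its even Clifford algebra, so that of $Q_X$ is $C^+(X)$. A quaternary
form with even Clifford algebra $A\times A$ is similar to the norm form of $A$.
A ternary form with even Clifford algebra $A$ is similar to the norm form on
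the pure quaternions. In both cases $(T(X),Q_X)$ embeds in $(A,e\cdot\nrd)$ for
some $e\in F^\times$.

At a real place where $A$ is ramified, $Q_X$ is therefore definite. It is
positive definite there, since the intersection form on $T(X)$ has only two
positive directions and $\dim_FT(X)\geq3$. So $e$ is positive at all these
places. By the Hasse-Schilling norm theorem \cite[\S14.7]{Vt2}, $e=\nrd(y)$ for
some $y\in A$. Left multiplication by $y$ is an isometry from
$(A,e\cdot\nrd)$ to $(A,\nrd)$. Hence $X$ is of type $V$.
\qed

\section{A family with six moduli}\label{sqrt2}

\subsection{}
Let $F=\QQ(\sqrt2)$, which satisfies (S) by \ref{lat}. Let $A$ be the algebra
from the table, ramified at $\gp=(\sqrt2)$ and at one real place. Let $A'$ be
the quaternion algebra ramified exactly at the two real places. Put
$V=A\oplus A'$, with the sum of the norm forms, so that $m=8$. The $K3$
surfaces with $T(X)=V$ have six moduli and Picard number six. They are not
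isogenous to surfaces with a Nikulin involution, as those have Picard number at
least nine.

\subsection{Corollary.}
{\sl The Hodge conjecture holds for the square of every $K3$ surface of type
$A\oplus A'$.}

\ts
Let $L$ be the sum of maximal orders in $A$ and $A'$. Then
$L^\#/L\cong(\ZZ/2\ZZ)^2$. As $T_L$ has signature $(2,14)$, it embeds in
$\Lambda$ by the criterion in \ref{lat}.

The equation $Q=1$ is smooth over $\cO$, since $b(x,x)=2$ takes care of the odd
primes and $Q$ vanishes on the radical of $b$ modulo $\sqrt2$. So the densities
can be computed modulo $\gp$. At an odd prime, $L$ is unimodular and split, and
$\delta_\gp=1-N\gp^{-4}$. These primes have norm at least $7$, and at most two
have a given norm, so the product of their densities exceeds $0.99$. Modulo
$\sqrt2$, the form $Q$ is the sum of two hyperbolic planes, the norm form of
$\FF_4$ and a zero form of rank two. The equation $Q=1$ has $4\cdot36$
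solutions, so the density is $144/2^7=9/8$. Therefore
$$
c(L)>\left(\frac{(2\pi)^4}{6}\right)^2\cdot8^{-7/2}\cdot\frac12\cdot\frac98
\cdot0.99>25>2m,
$$
and Theorem \ref{crit} applies.
\qed

\end{document}
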